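\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vc}{\mathbf{c}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nub}{\bar{\nu}}
\newcommand{\EV}{\mathcal{EV}}
\newcommand{\RCM}{\mathcal{RCM}}
\newcommand{\FM}{\mathcal{FM}}
\newcommand{\CM}{\mathcal{CM}}

\title{Frugal Auctions for Vertex Covers, Flows, and Cuts:\\
Short Proofs and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kempe, Salek, and Moore proposed truthful mechanisms for buying a vertex
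cover, $k$ edge-disjoint $s$-$t$ paths, and an $s$-$t$ cut. Their main result
states that on every instance, the frugality ratios of these mechanisms are
within factors $2$, $2(k+1)$, and $4$ of the best possible.

We analyze all three mechanisms by one short argument. For flows and cuts, it
proves the stated theorems with the factor improved to $1$; for cuts, this had
been conjectured. The ingredients are a count over a grid of bids and a formula
for the Nash benchmark, which comes from shortest paths in one case and from
maximum flows in the other. For Vertex Cover, the stated theorem is false: we
give graphs on which the mechanism misses the optimum by an unbounded factor.
It becomes true, again with factor $1$, when the benchmark is replaced by its
monotone envelope.
\end{abstract}

\section{Introduction}

Some resources are useful only in combination. A network link is worth renting
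if other links complete the route, and a checkpoint is worth staffing if other
checkpoints leave no way around it. When the resources have different owners,
each with a private cost, the buyer has to run an auction for a whole
\emph{feasible set} of them. This is the problem of \emph{hiring a team}
\cite{AT,KKT,Talwar}. We consider three versions, each defined by a graph:
\begin{enumerate}
\item Vertex Covers: the vertices are for sale, and the buyer needs an endpoint
of every edge.
\item Flows: the edges are for sale, and the buyer needs $k$ edge-disjoint
$s$-$t$ paths.
\item Cuts: the edges are for sale, and the buyer needs an edge of every
$s$-$t$ path.
\end{enumerate}

A \emph{truthful} mechanism pays enough that no owner gains by misreporting her
cost. Its \emph{frugality ratio} compares these payments, in the worst case
over costs, with a benchmark $\nu$ modeled on equilibria of the first-price
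auction. A mechanism is \emph{$\kappa$-competitive} if on every instance its
ratio is at most $\kappa$ times that of any truthful mechanism. We call it
\emph{optimal} if $\kappa=1$.

The main result of Kempe, Salek, and Moore \cite{KSM} has three parts. It
states that an eigenvector mechanism $\EV$ is $2$-competitive for Vertex
Covers, and that two polynomial-time mechanisms built on it, $\FM$ for flows
and $\CM$ for cuts, are $2(k+1)$-competitive and $4$-competitive.

\subsection{Our Contributions}

We give a short proof of the second and third parts, in stronger form. The
first part is false, and we prove a corrected version.
\begin{enumerate}
\item $\FM$ and $\CM$ are truthful, run in polynomial time, and are optimal
(Theorems~\ref{thm:flows} and~\ref{thm:cuts}). The benchmark is that of
\cite{KSM}, and the comparison is with all truthful mechanisms. The optimality
of $\CM$ was conjectured in \cite{KSM}.
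\item $\EV$ is not $\kappa$-competitive for any constant $\kappa$
(Proposition~\ref{prop:counter}). It is optimal against $\nub$, the least
monotone function that dominates $\nu$ (Theorem~\ref{thm:vc}).
\end{enumerate}
We do not give an explicit Vertex Cover mechanism that is constant-competitive
against $\nu$ itself. (One exists for a trivial reason: with no limit on
running time, one may choose a nearly optimal mechanism for each graph.)

The flow and cut mechanisms first discard all agents outside the cheapest set
$H$ that remains feasible after the loss of any one agent. With $k=1$ for cuts,
their analysis rests on the formula
\[
\nu = k\cdot\bigl(\text{cost of $H$}-\text{cost of the cheapest feasible set}\bigr).
\]
One inequality is an average over $k+1$ feasible sets, and the other takes a
single residual graph. We then use the formula three times. It bounds the
payments of the mechanism, it bounds the benchmark on the hard instances, and
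it certifies that two maximum flow computations find $H$ in the case of cuts.
This replaces the analysis of tight flows in \cite{KSM}, as well as the
primal-dual algorithm given there. The matching lower bound is a count over an
$N\times N$ grid of bids.

Beyond threshold payments, we use only the Perron-Frobenius Theorem and
textbook facts about network flows \cite{AMO}.

\subsection{Relationship to Past Work}

The study of overpayment goes back to Nisan and Ronen \cite{NR} and Archer and
Tardos \cite{AT}. Karlin, Kempe, and Tamir \cite{KKT} introduced Nash
benchmarks and competitiveness, and designed mechanisms that prune and then
scale the bids. The benchmark $\nu$ is due to Elkind, Goldberg, and Goldberg
\cite{EGG}. The three mechanisms, and the plan of reducing to Vertex Cover, are
taken from \cite{KSM}.

The closest work is by Chen, Elkind, Gravin, and Petrov \cite{CEGP}, who found
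$\FM$ independently. They proved it optimal among mechanisms with measurable
payments, using Young's Inequality for the lower bound. Our
Lemma~\ref{lem:upper} is their exchange argument, which adapts one from
\cite{EGG}. Our Lemma~\ref{lem:lower} is a discrete form of their lower bound,
with no integrals and no measurability assumption. Its case $N=1$ gives the
bound of \cite{KSM}, which loses a factor of $2$; the removal of this factor
was announced in \cite{KSM} without proof.

For flows, the inequality ``$\geq$'' in the formula above is proved in
\cite{CEGP}. Adler and Hochbaum \cite{AH} proved equality, for a class of
totally unimodular systems, by parametric linear programming.
Lemma~\ref{lem:flowB} is an elementary form of that duality. Neither paper
analyzes cuts, for which the best factor we know of is the $2$ obtained by
combining \cite{KSM} and \cite{CEGP}. Cheapest families of disjoint $s$-$t$
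cuts were studied earlier by Wagner \cite{Wagner}.

Hajiaghayi, Khani, and Seddighin \cite{HKS} pointed out an error in the
analysis of $\EV$, and showed that $\EV$ is constant-competitive against a new,
monotone benchmark. We cite their paper from memory, and have not been able to
compare its benchmark with $\nub$ or to check whether it refutes the theorem as
well as the proof. We claim no priority for noticing the error or for repairing
it through monotonicity.

\section{Preliminaries}

A \emph{set system} consists of a finite set $E$ of agents and a family of
feasible subsets, closed under taking supersets. We assume that $\emptyset$ is
infeasible and that there is no monopoly, i.e., $E\setminus\{e\}$ is feasible
for every $e$. For flows and cuts, the graph $G$ is directed and may have
parallel edges. For Vertex Covers, it is undirected and, as in \cite{KSM}, has
no isolated vertices. Costs $c_e$ and bids $b_e$ are non-negative. We write
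$c(S)=\sum_{e\in S}c_e$, and $\one_v$ and $\one_S$ for indicator vectors.

A \emph{mechanism} maps the bids to a feasible set of \emph{winners}. It pays
each winner at least her bid, and pays the losers nothing. It is
\emph{truthful} if bidding her cost always maximizes an agent's profit. A
selection rule is \emph{monotone} if a winner who lowers her bid still wins.
Any monotone rule becomes truthful when each winner is paid her
\emph{threshold}, the supremum of her winning bids \cite{AT}. For lower bounds,
we need only the following property of truthful mechanisms:
\begin{quote}
$(*)$ If $e$ wins with bid $z$, then she is paid at least $z$ when she bids $0$
and the other bids stay the same.
\end{quote}
Otherwise, an agent with cost $0$ would prefer to bid $z$.

Number the agents $1,2,\ldots$. Whenever our mechanisms choose a cheapest set
$S$ from some family, they break ties by minimizing $\sum_{e\in S}2^e$. The
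chosen set is then inclusion-minimal in the family. The rule is also
\emph{composable} \cite{AgH}: if a member of $S$ lowers her bid, $S$ is still
chosen, since no other set becomes cheaper by more than $S$ does. So the same
set is chosen for all bids with which a given agent is selected.

\subsection{The Nash Benchmark and Frugality Ratios}

Let $m(\vc)$ be the minimum cost of a feasible set, and let $S$ attain it. A
vector $\vx$ is \emph{admissible} for $\vc$ if $\vx\geq\vc$, $\vx$ agrees with
$\vc$ outside $S$, and $S$ is still a cheapest feasible set under $\vx$. The
benchmark of \cite{EGG,KSM} is
\[
\nu(\vc)=\max\{m(\vx) : \vx \text{ is admissible for } \vc\}.
\]
This is a linear program with objective $x(S)$, and it is bounded because there
is no monopoly. Every $\vx\geq\vc$ satisfies
$m(\vx)\leq x(S)\leq m(\vc)+x(E)-c(E)$, and admissibility says that both
inequalities are tight. Thus $\vx$ is admissible if and only if
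\begin{equation}\label{eq:adm}
\vx\geq\vc \quad\text{and}\quad m(\vx)-m(\vc)=x(E)-c(E).
\end{equation}
In particular, the choice of $S$ does not matter. We also use the
\emph{monotone envelope}
$\nub(\vc)=\sup\{\nu(\vc') : \mathbf{0}\leq\vc'\leq\vc\}$.

\begin{definition}
Let $P(\vc)$ be the total payment of a truthful mechanism on costs $\vc$. Its
\emph{frugality ratio} is the least $\phi$ such that
$P(\vc)\leq\phi\,\nu(\vc)$ for all $\vc$. The ratio \emph{against $\nub$} is
defined in the same way, with $\nub$ in place of $\nu$.
\end{definition}

Since $\nu\leq\nub$, upper bounds against $\nu$ also hold against $\nub$, and
lower bounds against $\nub$ also hold against $\nu$.

\section{Vertex Cover Auctions}

Let $G$ be a graph with vertex set $V$ and adjacency matrix $A$. We write
$u\sim v$ for adjacency.

\subsection{Scaling the bids by an eigenvector}

For a positive vector $\vq$, the \emph{$\vq$-scaled mechanism} selects the
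vertex cover $S$ minimizing $\sum_{v\in S}b_v/q_v$ and pays thresholds. It is
monotone, hence truthful.

Given positive weights $\vw$, let $\alpha(G,\vw)$ be the largest eigenvalue of
$\mathrm{diag}(\vw)^{-1}A$. Taking a Perron-Frobenius eigenvector on each
component gives a positive $\vq$ with
\begin{equation}\label{eq:perron}
(A\vq)_v\leq\alpha(G,\vw)\,w_vq_v\qquad\text{for all } v,
\end{equation}
and with equality throughout some component. We write $\EV_{\vw}$ for the
mechanism scaled by this $\vq$. The mechanism $\EV$ of \cite{KSM} uses the
weights $w_v=\nu_v:=\nu(\one_v)$. If $v$ lies in a clique $Q$, then $\one_Q$ is
admissible for $\one_v$ by \eqref{eq:adm}, so $\nu_v\geq|Q|-1$. In particular,
these weights are positive.

\begin{lemma}\label{lem:upper}
If $I$ is the set of losers on costs $\vc$, the $\vq$-scaled mechanism pays at
most $\sum_{v\in I}c_v(A\vq)_v/q_v$. Hence $\EV_{\vw}$ pays at most
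$\alpha(G,\vw)\sum_{v\in I}w_vc_v$.
\end{lemma}

\begin{proof}
Let $u$ be a winner, and $z$ any bid with which she wins. By composability, the
cover selected under this bid is still $V\setminus I$. Exchanging $u$ for her
neighbors in $I$ gives another cover, so
$z\leq q_u\sum_{v\in I,\,v\sim u}c_v/q_v$. The same bound holds for her
threshold. Now sum over $u$, and apply \eqref{eq:perron} for the second claim.
\end{proof}

\begin{lemma}\label{lem:lower}
Suppose that a Vertex Cover mechanism is truthful on bids in $[0,1]^V$, and
pays at most $\phi\,w_vy$ on the bids $y\one_v$, for all $v$ and $y\in[0,1]$.
Then $\phi\geq\alpha(G,\vw)$.
\end{lemma}

\begin{proof}
Work in a component on which \eqref{eq:perron} is tight, and scale $\vq$ so
that its entries are at most $1$. Fix an integer $N\geq1$. For $u\sim v$ and
$i,j\in\{1,\ldots,N\}$, run the mechanism with $u$ bidding $iq_u/N$, $v$
bidding $jq_v/N$, and all others bidding $0$. Let $g_{uv}(j)$ count the values
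of $i$ for which $u$ wins. In each of the $N^2$ runs $u$ or $v$ wins, so
\[
\sum_j g_{uv}(j)+\sum_i g_{vu}(i)\;\geq\;N^2 .
\]
By $(*)$, $u$ is paid at least $g_{uv}(j)\,q_u/N$ on the bids
$(jq_v/N)\one_v$. Therefore
\[
\sum_{u\sim v}q_u\,g_{uv}(j)\;\leq\;\phi\,w_vq_v\,j .
\]
Multiplying by $q_v$ and summing over $v$ and $j$ gives
\[
\phi\,\frac{N(N+1)}{2}\sum_v w_vq_v^2
\;\geq\;N^2\sum_{\text{edges }uv}q_uq_v
\;=\;\frac{N^2}{2}\,\alpha(G,\vw)\sum_v w_vq_v^2 .
\]
So $\phi\geq\frac{N}{N+1}\,\alpha(G,\vw)$ for every $N$.
\end{proof}

The two lemmas give the corrected Vertex Cover theorem.

\begin{theorem}\label{thm:vc}
Let $\alpha=\alpha(G,(\nu_v)_{v\in V})$. Every truthful mechanism has frugality
ratio at least $\alpha$, against both $\nu$ and $\nub$. Against $\nub$, the
ratio of $\EV$ is $\alpha$, so $\EV$ is optimal.
\end{theorem}

\begin{proof}
Since $\nub(y\one_v)=\nu(y\one_v)=y\nu_v$, the lower bound is
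Lemma~\ref{lem:lower}.

Let $I$ be the set of losers of $\EV$ on costs $\vc$, and let
$\vc'=\sum_{v\in I}c_v\one_v$. The cover $S=V\setminus I$ is cheapest for
$\vc'$ and for each $\one_v$ with $v\in I$. Let $\vx^v$ attain $\nu_v$. For
fixed $S$, the conditions for admissibility are linear, so
$\sum_{v\in I}c_v\vx^v$ is admissible for $\vc'$. Hence
$\nub(\vc)\geq\nu(\vc')\geq\sum_{v\in I}\nu_vc_v$, and Lemma~\ref{lem:upper}
gives $P(\vc)\leq\alpha\,\nub(\vc)$.
\end{proof}

\subsection{A counterexample for the Nash benchmark}

The analysis in \cite{KSM} uses the inequality $\nu(\vc)\geq\sum_v\nu_vc_v$,
which fails for a single edge with costs $(1,1)$. We show that the theorem
fails too. The reason, also visible in an example of \cite{EGG}, is that one
costly vertex can hold down the Nash bids of a whole clique. Nothing later in
the paper depends on this subsection.

\begin{proposition}\label{prop:counter}
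For every $n\geq2$, there is a connected graph on which $\EV$ has frugality
ratio at least $n^2/(2\sqrt n+4)$, while another truthful mechanism has ratio
at most $4n+2$.
\end{proposition}

\begin{proof}
Take two disjoint cliques on $n+1$ vertices each, and join a vertex $u_1$ of
the first to a vertex $u_2$ of the second. Add a set $L$ of $n^2$ vertices,
each adjacent to $u_1$ and $u_2$ only. Let $W(\vx)=x(V)-m(\vx)$ be the maximum
weight of an independent set. By \eqref{eq:adm}, $\vx\geq\vc$ is admissible if
and only if $W(\vx)=W(\vc)$.

\emph{The eigenvector.} Every vertex $v$ of the two cliques has $\nu_v\geq n$.
Every $\ell\in L$ has $\nu_\ell=2$: it lies in a triangle, and a vector
admissible for $\one_\ell$ is at most $1$ on that triangle and $0$ elsewhere.
Let $\vp$ be $1$ on the cliques and $1/\sqrt n$ on $L$. Then $(A\vp)_v$ equals
$n+1+n^{3/2}$ at $u_1,u_2$, equals $n$ at the other clique vertices, and equals
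$2$ on $L$. So $(A\vp)_v\leq(\sqrt n+2)\,\nu_vp_v$ for all $v$. Since
$\vq^{\top}A\vp=\alpha\sum_v\nu_vq_vp_v$, we get $\alpha\leq\sqrt n+2$.
Assuming $q_{u_1}\leq q_{u_2}$, we also have
$q_\ell=(q_{u_1}+q_{u_2})/(2\alpha)\geq q_{u_1}/\alpha$.

\emph{The ratio of $\EV$.} Let $\vc=\one_{u_1}+\one_{u_2}$, and suppose that
one $\ell\in L$ bids $z<1/\alpha$. An independent set containing $\ell$ then
has scaled weight $z/q_\ell<1/q_{u_1}$, less than that of $\{u_1\}$. So $\ell$
wins, and $P(\vc)\geq n^2/\alpha$. On the other hand, an admissible $\vx$ has
$W(\vx)=1$. This forces $x_{u_1}=x_{u_2}=1$ and $x(L)\leq1$. It also forces
$x_v=0$ at every other clique vertex, as $v$ is non-adjacent to $u_1$ or $u_2$.
Hence $\nu(\vc)\leq2$, and the ratio is at least $n^2/(2\alpha)$.

\emph{A better mechanism.} Scale instead by the vector $\vp'$ that is $1$ on
the cliques and $1/n$ on $L$. Since $A\vp'\leq(2n+1)\vp'$,
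Lemma~\ref{lem:upper} bounds the payment on any $\vc$ by $(2n+1)\,c(V)$. Let
$\vx$ attain $\nu(\vc)$. Each $u_i$ lies in an independent set of weight
$W(\vx)$, or else $x_{u_i}$ could be raised. So some cheapest cover under $\vx$
contains all neighbors of $u_i$, and their total cost is at most $\nu(\vc)$.
Every vertex is a neighbor of $u_1$ or $u_2$, so $c(V)\leq2\nu(\vc)$.
\end{proof}

\subsection{A general design approach}

Call a set $H$ of agents \emph{resilient} if $H\setminus\{e\}$ is feasible for
every $e\in E$. A \emph{kernel} is an inclusion-minimal resilient set. Let
$h(\vc)$ be the minimum cost of a resilient set. We consider set systems with
the following two properties, for some integer $k\geq1$:
\begin{itemize}
\item[(A)] For every kernel $H$, there is a $(k+1)$-colorable graph $R_H$ on
the vertex set $H$ whose vertex covers are exactly the feasible subsets of $H$.
\item[(B)] For every $\vc$, there are an admissible $\vx$ and a resilient $H$
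with $m(\vx)=k\,(c(H)-m(\vc))$.
\end{itemize}

\begin{lemma}\label{lem:formula}
If \textup{(A)} and \textup{(B)} hold, then $\nu(\vc)=k\,(h(\vc)-m(\vc))$, and
any set $H$ as in \textup{(B)} is a cheapest resilient set.
\end{lemma}

\begin{proof}
Let $\vx$ be any admissible vector and $H$ any kernel. Removing one color class
from $H$ leaves a feasible set. Summing over the $k+1$ classes and using
\eqref{eq:adm},
\[
(k+1)\,m(\vx)\;\leq\;k\,x(H)\;\leq\;k\,\bigl(c(H)+m(\vx)-m(\vc)\bigr).
\]
Thus $m(\vx)\leq k\,(c(H)-m(\vc))$, and so
$\nu(\vc)\leq k\,(h(\vc)-m(\vc))$. The pair in (B) satisfies
$\nu(\vc)\geq m(\vx)=k\,(c(H)-m(\vc))\geq k\,(h(\vc)-m(\vc))$, so equality
holds throughout.
\end{proof}

The \emph{Remove-Cover Mechanism} $\RCM$ first selects the resilient set $H$ of
least total bid, which is a kernel by our tie-breaking. It then selects winners
by $\EV_{\vw}$ on $R_H$, with $\vw=k\one_H$, and pays the thresholds of the
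combined rule. Write $\alpha_H=\alpha(R_H,k\one_H)$.

\begin{theorem}\label{thm:reduction}
If \textup{(A)} and \textup{(B)} hold, then $\RCM$ is truthful and optimal,
against both $\nu$ and $\nub$. Its frugality ratio is the maximum of $\alpha_H$
over all kernels $H$.
\end{theorem}

\begin{proof}
Both stages are composable. So the combined rule is monotone, and a winner is
paid the smaller of her thresholds in the two stages. Let $S\subseteq H$ be the
set of winners. By Lemmas~\ref{lem:upper} and~\ref{lem:formula},
\[
P(\vc)\;\leq\;\alpha_H\,k\,\bigl(c(H)-c(S)\bigr)
\;\leq\;\alpha_H\,k\,\bigl(h(\vc)-m(\vc)\bigr)\;=\;\alpha_H\,\nu(\vc).
\]

Conversely, take any truthful mechanism with finite ratio $\phi$ against
$\nub$, and any kernel $H$. Lemma~\ref{lem:formula} gives
$\nu(\vc)\leq k\,c(H)$ for all $\vc$, and hence $\nub(\vc)\leq k\,c(H)$. Fix
all bids outside $H$ at a number larger than $\phi k|H|$. While the bids in $H$
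lie in $[0,1]$, the total payment is at most $\phi k|H|$, so no agent outside
$H$ wins. We therefore have a truthful Vertex Cover mechanism for $R_H$ that
pays at most $\phi ky$ on the bids $y\one_v$. By Lemma~\ref{lem:lower},
$\phi\geq\alpha_H$.
\end{proof}

\begin{remark}\label{rem:time}
$\RCM$ runs in polynomial time whenever we can construct $R_H$ and solve the
minimization problems of its two stages. Ties are broken by adding
$\varepsilon2^e$ to the costs, for infinitesimal $\varepsilon$. The threshold
of $e$ in either stage is the optimum without $e$ minus the optimum with
$b_e=0$ (times $q_e$ in the second stage). To exclude $e$, make her cost exceed
the sum of all others; if she is still selected, that threshold is infinite.

Like \cite{KSM}, we treat computing an eigenvector as a polynomial-time step.
To stay within rational arithmetic, use the positive vector
$\vq=(\mu\,\mathrm{Id}-A)^{-1}\one$, where $\mu$ is a rational number slightly
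above the largest eigenvalue of the adjacency matrix $A$ of $R_H$. Then
$A\vq\leq\mu\vq$, so the ratio grows by a factor arbitrarily close to $1$.
\end{remark}

\section{A Mechanism for Flows}

The mechanism $\FM$ is $\RCM$ applied to $k$-flows. Call an edge set a
\emph{$j$-flow} if its indicator vector is an $s$-$t$ flow of value $j$. Such a
set decomposes into $j$ edge-disjoint $s$-$t$ paths and some cycles. By
Menger's Theorem, a set is resilient if and only if it contains $k+1$
edge-disjoint $s$-$t$ paths. So every kernel is an acyclic $(k+1)$-flow.

\begin{theorem}\label{thm:flows}
$\FM$ is truthful and optimal, and runs in polynomial time.
\end{theorem}

Both stages are minimum-cost flow problems. By Theorem~\ref{thm:reduction} and
Remark~\ref{rem:time}, it remains to verify (A) and (B).

\begin{lemma}\label{lem:flowA}
Every $k$-flow system has property \textup{(A)}.
\end{lemma}

\begin{proof}
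Let $H$ be a kernel. Put $e<e'$ if $e$ comes before $e'$ on some path in $H$.
As $H$ is acyclic, this is a partial order, and its chains are the subsets of
$s$-$t$ paths in $H$. Let $R_H$ join incomparable edges. Its independent sets
are the chains, so the $k+1$ paths of $H$ give a coloring.

If $I$ is contained in an $s$-$t$ path $P$ of $H$, then $H\setminus I$ contains
the $k$-flow $H\setminus P$. Conversely, if $H\setminus I$ contains a $k$-flow
$F$, then $I\subseteq H\setminus F$. This set is an acyclic $1$-flow, i.e., an
$s$-$t$ path. So $H\setminus I$ is feasible if and only if $I$ is independent.
\end{proof}

\begin{lemma}\label{lem:flowB}
Every $k$-flow system has property \textup{(B)}.
\end{lemma}

\begin{proof}
Let $S$ be a cheapest union of $k$ edge-disjoint $s$-$t$ paths. In the residual
graph, each $e\notin S$ has length $c_e$, and each $e\in S$ is reversed and has
length $-c_e$. There is no negative cycle, since $S$ is cheapest. The sink is
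reachable from $s$, since $G$ has a $(k+1)$-flow. Augmenting $S$ along a
shortest path gives a $(k+1)$-flow $H$ with $c(H)=m(\vc)+d(t)$, where $d$
denotes residual distance from $s$.

All vertices of $S$ are reachable from $t$ along reversed edges, so $d$ is
finite on every $s$-$t$ path of $G$. An edge $e=(u,v)$ of such a path satisfies
$d(v)-d(u)\leq c_e$ if $e\notin S$, and $d(v)-d(u)\geq c_e$ if $e\in S$. Set
$x_e=d(v)-d(u)$ on $S$ and $x_e=c_e$ elsewhere. Under $\vx$, every $s$-$t$ path
costs at least $d(t)$, and the paths in $S$ cost exactly $d(t)$. So $\vx$ is
admissible, and $m(\vx)=k\,d(t)=k\,(c(H)-m(\vc))$.
\end{proof}

Lemma~\ref{lem:formula}, applied to the network $H$ itself, shows that
$\nu_v=k$ in $R_H$. So the second stage of $\FM$ is exactly $\EV$, as in
\cite{KSM}.

\section{A Mechanism for Cuts}

The mechanism $\CM$ is $\RCM$ applied to cuts, with $k=1$. Here the resilient
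sets are the \emph{double cuts}, which contain at least two edges of every
$s$-$t$ path. (In \cite{KSM}, the restriction to $H$ is described by
contracting the other edges. Contraction can create new directed paths, so we
follow the general definition in that paper and keep the feasible subsets of
$H$.)

\begin{theorem}\label{thm:cuts}
$\CM$ is truthful and optimal, and runs in polynomial time.
\end{theorem}

The second stage is a minimum cut problem, with infinite capacities outside
$H$. We verify (A) and (B) below, and the proof of (B) is also an algorithm for
the first stage.

\subsection{Minimal double cuts}

\begin{lemma}\label{lem:cutA}
Every cut system has property \textup{(A)} with $k=1$.
\end{lemma}

\begin{proof}
Let $H$ be a kernel, and call a path \emph{free} if it avoids $H$ (a single
vertex counts). Let $H_1$ consist of the edges of $H$ with a free path from $s$
to their tail, and $H_2$ of those with a free path from their head to $t$.
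These sets are disjoint because $H$ is a double cut. By minimality, each edge
of $H$ lies on an $s$-$t$ path with exactly two edges of $H$, so
$H=H_1\cup H_2$. Let $R_H$ join $e\in H_1$ to $e'\in H_2$ if a free path leads
from the head of $e$ to the tail of $e'$. This graph is bipartite.

If $e$ and $e'$ are joined, some $s$-$t$ path uses no other edge of $H$. So
every feasible subset of $H$ is a vertex cover. Conversely, list the edges of
$H$ along any $s$-$t$ path. The first is in $H_1$ and the last is in $H_2$, so
two consecutive ones are joined in $R_H$. Hence every vertex cover meets the
path.
\end{proof}

Since $R_H$ is bipartite and has no isolated vertices, all its $\nu_v$ equal
$1$, and the second stage is again $\EV$.

\subsection{A minimum double cut from two maximum flows}

For a vertex set $X$, let $\delta(X)$ be the set of edges leaving $X$.

\begin{lemma}\label{lem:cutB}
Every cut system has property \textup{(B)} with $k=1$. The set $H$ can be found
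with two maximum flow computations.
\end{lemma}

\begin{proof}
Let $S=\delta(X)$ be a minimum cut, with $s\in X$ and $t\notin X$. Consider
$s$-$t$ flows $f$ subject to
\[
f_e\geq c_e \text{ if $e$ leaves $X$},\qquad
f_e=0 \text{ if $e$ enters $X$},\qquad
0\leq f_e\leq c_e \text{ otherwise}.
\]
A maximum flow for the capacities $\vc$ meets these bounds. For any $f$ that
meets them, put $x_e=\max(c_e,f_e)$. Then $\vx$ agrees with $\vc$ outside $S$,
and $x(S)$ equals the value $|f|$ of the flow. Every cut costs at least $|f|$
under $\vx$, because $f\leq\vx$. So $\vx$ is admissible and $m(\vx)=|f|$. In
particular, $|f|$ is bounded.

Augment $f$ to maximum value within the bounds, and let $Y$ be the set of
vertices reachable from $s$ in the residual graph. Then $t\notin Y$, edges
leaving $Y$ are at their upper bounds, and edges entering $Y$ are at their
lower bounds. The edges of $S$ have no upper bound, so none of them leaves $Y$.
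The cuts $\delta(X\cap Y)$ and $\delta(X\cup Y)$ are therefore disjoint, since
a common edge would leave both $X$ and $Y$. Their union $H$ is a double cut.

Let $Z$ be the set of edges between $X\setminus Y$ and $Y\setminus X$, in
either direction. An edge leaving $Y$ carries $c_e$, unless it is in $Z$, when
it carries $0$. An edge entering $Y$ carries $0$, unless it is in $Z$, when it
carries $c_e$. Hence $|f|=c(\delta(Y))-c(Z)$. The standard uncrossing identity,
which can be checked edge by edge, now gives
\[
c(H)\;=\;c(\delta(X))+c(\delta(Y))-c(Z)\;=\;m(\vc)+|f|\;=\;m(\vc)+m(\vx).
\qedhere
\]
\end{proof}

By Lemma~\ref{lem:formula}, this $H$ is a minimum-cost double cut.
Theorem~\ref{thm:cuts} now follows from Theorem~\ref{thm:reduction} and
Remark~\ref{rem:time}.

\section{Directions for Future Work}

Proposition~\ref{prop:counter} leaves Vertex Cover without an explicit
mechanism that is constant-competitive against $\nu$ on all graphs. The
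eigenvalue $\alpha$ is determined by cost vectors with a single non-zero entry,
and the example suggests that these alone are not enough to design one. Against
$\nub$, the mechanism $\EV$ is optimal, but its running time remains an
obstacle.

It would also be useful to find other set systems with properties (A) and (B).
Theorem~\ref{thm:reduction} gives an optimal mechanism for each of them.

\end{document}
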